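\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Exact exponents on horn-shaped regions]{Dirichlet heat kernel estimates with exact exponents for symmetric stable processes on horn-shaped regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

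\begin{abstract}
We study the Dirichlet heat kernel of the symmetric $\alpha$-stable process on a horn-shaped region with reference function $f$. The known upper and lower bounds have different, unspecified constants in their exponents. We give one explicit function that is comparable to the kernel, for all times, up to a multiplicative constant. No doubling property or lower bound is imposed on $f$. For every horn, the estimate holds when the first coordinates of both points avoid a set whose part in $[0,S]$ has measure $O(\log^2S)$, and it holds everywhere up to powers of the rescaled time. No set has to be excluded when $f'$ decays at a certain logarithmic rate, in particular when $f$ is convex, and we show that this rate is optimal. For $d+\alpha\ge3$ the estimate contains a Gaussian term, although the process has no diffusion part.
\end{abstract}
\maketitle

\section{Background and main results}

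The heat kernel of a killed process records both how the process moves and how fast it dies. In a region that narrows at infinity the rate of dying is unbounded, so a small error in this rate causes an unbounded error in the kernel. In this paper we determine the rates exactly, together with the factors in front of them.

Let $d\ge2$ and $\alpha\in(0,2)$. Let $X$ be the symmetric $\alpha$-stable process in $\R^d$ with generator $-(-\Delta)^{\alpha/2}$. Its transition density satisfies $p(t,x,y)\simeq t(t^{1/\alpha}+|x-y|)^{-d-\alpha}$. For an open set $U$, let $\tau_U$ be the first exit time, $p_U$ the Dirichlet heat kernel, $\lambda_U$ the bottom of the Dirichlet spectrum, and $\delta_U$ the distance to $U^c$. Chen, Kim and Song \cite[Theorem 1.1]{CKS} proved, in every dimension, that for a uniformly $C^{1,1}$ open set $U$ and $t$ in any bounded interval,
\begin{equation}\label{cks}
p_U(t,x,y)\simeq p(t,x,y)\Big(1\wedge\frac{\delta_U(x)^{\alpha/2}}{\sqrt t}\Big)\Big(1\wedge\frac{\delta_U(y)^{\alpha/2}}{\sqrt t}\Big).
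\end{equation}
If $U$ is also bounded, then $p_U(t,x,y)\simeq e^{-\lambda_Ut}\delta_U(x)^{\alpha/2}\delta_U(y)^{\alpha/2}$ for $t\ge1$, and the ground state is comparable to $\delta_U^{\alpha/2}$. See \cite{BGR} for $\kappa$-fat sets and \cite{CT} for exterior and half-space-like sets.

Horn-shaped regions are not uniformly $C^{1,1}$. Their ground states were estimated by Kwa\'snicki \cite{Kw}, and their heat kernels by Chen, Kim and Wang \cite[Theorem 1.3]{CKW}. That theorem assumes that the reference function $f$ is doubling and bounded below by a power, and that $f(s)^\alpha\log(2+s)$ is comparable to a monotone function. For $y_1\le x_1$, its bounds match up to a constant when $t\lesssim f(y_1)^\alpha$. At later times they contain factors such as $\exp(-ctf(y_1)^{-\alpha})$, with different values of $c$ on the two sides. At $t\simeq f(y_1)^\alpha\log|y|$ they already differ by a power of $|y|$.

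The estimates of \cite{KS,CKaW} for non-local Schr\"odinger operators with confining potentials have a gap of the same kind outside the range where the ground state dominates. Kwa\'snicki, Mariano, Panzo and Wang \cite{KMPW} recently showed that $\lambda_U$ is the exact exponential rate of $\Pp^x(\tau_U>t)$ as $t\to\infty$ for arbitrary open sets. That rate does not depend on $x$, and so it does not describe the competition between the different parts of a horn.

\medskip\noindent{\bf Notation.} We write $x=(x_1,\tilde x)\in\R\times\R^{d-1}$ and $s_+:=s\vee0$. The relation $A\lesssim B$ means $A\le CB$ with $C$ independent of the time and space variables, and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants are never hidden inside exponentials. The letter $N$ denotes an exponent that depends only on $d$ and $\alpha$ and may increase from line to line. We put $j(z):=(1+|z|)^{-d-\alpha}$ for real or vector $z$, and $g(s,r):=(4\pi s)^{-1/2}e^{-r^2/(4s)}$.

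\subsection{Setting and main result}

\begin{definition}\label{def}
Let $f:\R\to(0,\infty)$ be non-increasing and constant on $(-\infty,0]$, with $\lim_{s\to\infty}f(s)=0$ and $\sqrt f$ Lipschitz. An open set $D$ is a \emph{horn} with reference function $f$ if
\begin{itemize}
\item[(i)] $D\cap\{x_1\le0\}$ is bounded and $D\cap\{x_1>0\}=\{x_1>0,\ |\tilde x|<f(x_1)\}$;
\item[(ii)] for some $c_*>0$, there are interior and exterior tangent balls of radius $c_*f(z_1)$ at every $z\in\partial D$.
\end{itemize}
\end{definition}

A positive non-increasing function with Lipschitz derivative satisfies $(f')^2\lesssim f$. So every horn-shaped $C^{1,1}$ region of \cite{CKW} is, after a translation, a horn in this sense.

Let $\B$ be the unit ball of $\R^{d-1}$. Let $\lambda$ be the first Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ on $\B$, let $h\ge0$ be its eigenfunction with $\|h\|_2=1$, and let $\hat h$ be the unitary Fourier transform of $h$. Put
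\[
V(s):=\lambda f(s)^{-\alpha}.
\]
Moving the origin to the right does not change $\lambda_D$. Hence \emph{we may and will assume that $V(0)\ge2\lambda_D$}.

Let $\beta:=d+\alpha-1>1$. For $T\ge1$ and $r\in\R$ define
\[
b(T):=\begin{cases}T^{2/\beta},&\beta<2,\\ \sigma T\log(eT),&\beta=2,\\ \sigma T,&\beta>2,\end{cases}
\qquad
\sigma:=\begin{cases}\frac12\hat h(0)^2,&\beta=2,\\[2pt] \frac\alpha2\int_{\R^{d-1}}|\zeta|^{\alpha-2}|\hat h(\zeta)|^2\,d\zeta,&\beta>2,\end{cases}
\]
\[
H(T,r):=\frac{e^{-r^2/(4b(T))}}{\sqrt{b(T)}}+\frac{T}{(\sqrt{b(T)}+|r|)^{d+\alpha}},\qquad
\rho(T):=1+\Big(8b(T)\log\Big(e+\frac{b(T)^{\beta/2}}T\Big)\Big)^{1/2}.
\]
In the three cases, $\rho(T)$ grows like $T^{1/\beta}$, $\sqrt{T\log T\log\log T}$ and $\sqrt{T\log T}$ respectively. The boundary behaviour is described by
\begin{gather*}
\Phi(x):=\Big(\frac{\delta_D(x)}{f(x_1)}\Big)^{\alpha/2},\qquad \psi(x):=\Phi(x)f(x_1)^\alpha,\qquad \phi(x):=\frac{\psi(x)}{(1+|x|)^{d+\alpha}},\\
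\Psi(t,x):=1\wedge\frac{\delta_D(x)^{\alpha/2}(f(x_1)^{\alpha/2}\wedge\sqrt t)}t .
\end{gather*}
Given $t>0$ and $a\le u$, put, with $1/0=\infty$,
\[
T_a:=1\vee\frac t{f(a)^\alpha},\quad \ell_a:=f(a)\sqrt{b(T_a)},\quad \theta(u,a):=t\wedge\frac1{V(u)-V(a)},\quad J(u,a):=\frac{\theta(u,a)}{(\ell_a+u-a)^{d+\alpha}}.
\]
For $x,y\in D$ with $y_1\le x_1$ and $t\ge f(y_1)^\alpha$, our estimate is made of the three terms
\begin{align*}
\cL&:=\Phi(x)\Phi(y)\,\frac{\theta(x_1,y_1)}{t\,f(y_1)^d}\,H\Big(T_{y_1},\frac{x_1-y_1}{f(y_1)}\Big)e^{-tV(y_1)},\\
\cI(a)&:=\Phi(x)\Phi(y)\,J(x_1,a)J(y_1,a)f(a)^{d-1}e^{-tV(a)},\qquad a\le y_1,\\
\cG&:=\phi(x)\phi(y)e^{-\lambda_Dt}.
\end{align*}
For $\nu\in\R$ let
\[
Q_\nu(t,x,y):=T_{y_1}^\nu\,\cL+\int_0^{(y_1)_+}T_a^\nu\,\cI(a)\,da+\cG .
\]
Finally, we measure the steepness of $f$ at $s$ by
\[
M_f(s):=\frac1{\omega(s)}\sup_{u\ne s}\frac{|f(u)-f(s)|}{|u-s|},\qquad \omega(s):=\frac1{\log(e+s_+)\,\rho(\log(e+s_+))}.
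\]

\begin{theorem}\label{main}
Let $D$ be a horn, and let $x,y\in D$ with $y_1\le x_1$.

{\rm(1)} If $0<t\le f(y_1)^\alpha$, then $p_D(t,x,y)\simeq p(t,x,y)\Psi(t,x)\Psi(t,y)$.

{\rm(2)} Let $M>0$. If $t\ge f(y_1)^\alpha$ and $M_f(x_1)\vee M_f(y_1)\le M$, then
\begin{equation}\label{sharp}
p_D(t,x,y)\simeq Q_0(t,x,y),
\end{equation}
with constants depending only on $D$, $\alpha$ and $M$. In particular, \eqref{sharp} holds for all $x,y$ and all $t\ge f(y_1)^\alpha$ if
\begin{equation}\label{F}
|f'(s)|\lesssim\omega(s)\quad\text{for a.e. }s>0 .
\end{equation}

{\rm(3)} There is $N=N(d,\alpha)$ such that, for all $x,y$ and all $t\ge f(y_1)^\alpha$,
\[
Q_{-N}(t,x,y)\lesssim p_D(t,x,y)\lesssim Q_N(t,x,y).
\]
\end{theorem}

One would like to have \eqref{sharp} at all points of every horn. This is false, and the rate $\omega$ in \eqref{F} is the best possible.

\begin{proposition}\label{opt}
Let $\eta\ge1$ be any function with $\lim_{s\to\infty}\eta(s)=\infty$. There is a horn with $f(s)\simeq1/\log(e+s_+)$, $f''$ bounded and $|f'|\lesssim\eta\,\omega$, on which \eqref{sharp} does not hold uniformly in $x$, $y$ and $t\ge f(y_1)^\alpha$.
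\end{proposition}

\begin{remark}\label{rem}
(i) Part (1) is \cite[Theorem 1.3(1)]{CKW} without the doubling assumption. Parts (2) and (3) use none of the three conditions on $f$ recalled above. Part (3) replaces the errors $e^{\pm cT_a}$ of \cite{CKW} by $T_a^{\pm N}$, and part (2) removes them.

(ii) Condition \eqref{F} makes $M_f$ bounded: use \eqref{F} for $u\ge s/2$, and $f\le f(0)$ for $u<s/2$. Since $\omega(s)\gtrsim\log^{-2}(e+s)$, condition \eqref{F} holds for every eventually convex $f$. Since $|f'|\lesssim\sqrt f$, it also holds whenever $f(s)=O(\log^{-4}s)$.

(iii) For \emph{every} horn, the weak type maximal inequality for $f'\in L^1$ gives
\[
|\{s\in[0,S]:M_f(s)>1\}|\lesssim1/\omega(S)\lesssim\log^2(e+S).
\]
Thus \eqref{sharp} always holds outside a very thin set of cross-sections. Where $M_f$ is unbounded we prove only (3), and we do not determine the kernel up to a constant.

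(iv) The term $\cL$ comes from paths that go from $x$ to $y$ by many small jumps or by one large jump. The term $\cI(a)$ comes from paths that jump to the wider section at $a$, wait there, and jump back. An integral of this kind, with unspecified constants in the exponent, appears in \cite{KS}. The term $\cG$ comes from paths that visit the bounded part of $D$.
\end{remark}

The proof has two steps. First we estimate the heat kernel of an infinite cylinder for all times. By subordination, this needs only tail bounds for a sum of positive random variables. The outcome, a Gaussian term plus a one-jump term, is familiar for sums of independent heavy-tailed variables; see \cite{Nag,BBY}. Then we sort the paths in $D$ by the minimum $a$ of their first coordinate. Such paths stay in the cylinder of radius $f(a)$, and this produces the exact rate $V(a)$.

\subsection{A simpler form and an example}

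The integral term simplifies for regular profiles such as $(1+s)^{-\kappa}$ and $\log^{-\kappa}(2+s)$, which are the examples of \cite{CKW}.

\begin{corollary}\label{cor}
Suppose that $|f'(s)|\lesssim f(s)/(1+s)$ for a.e.\ $s>0$. Then, for $y_1\le x_1$ and $t\ge f(y_1)^\alpha$,
\[
p_D(t,x,y)\simeq\cL+\phi(x)\phi(y)\Big(e^{-\lambda_Dt}+\int_0^{(y_1)_+}f(a)^{d-1}e^{-\lambda tf(a)^{-\alpha}}\,da\Big).
\]
\end{corollary}

\begin{example}
Let $f(s)=\log^{-1/\alpha}(s_0+s)$ for $s\ge0$, where $s_0>1$. This is the borderline case for intrinsic ultracontractivity. For fixed $t$ and large $y_1$, the ratio $\cL/(\phi(x)\phi(y))$ is at most $y_1^{2(d+\alpha)-\lambda t}$ times a power of $\log y_1$. For $x=y$ it is at least $cy_1^{2(d+\alpha)-\lambda t}\log y_1$. Hence $p_D(t,x,y)/(\phi(x)\phi(y))$ is bounded on $D\times D$ if and only if $t>2(d+\alpha)/\lambda$.
\end{example}

Section 2 contains preliminary bounds and the analysis of the cylinder. Sections 3 and 4 treat the two ranges of time in Theorem \ref{main}. Corollary \ref{cor} and Proposition \ref{opt} are proved in Section 5.

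\section{Preparations}

\subsection{Preliminary estimates}

Here $K\ge1$ is any fixed number, and constants may depend on it. By Definition \ref{def}, $f$ is Lipschitz, $|\tilde x|+\delta_D(x)\lesssim f(x_1)$ on $D$, and
\begin{equation}\label{slow}
f(u)\lesssim f(s)+|u-s|^2,\qquad f(u)\simeq f(s)\ \text{ if }|u-s|\le Kf(s).
\end{equation}
We have $\Psi(s,x)\simeq1\wedge(\delta_D(x)^{\alpha/2}/\sqrt s)$ for $s\le Kf(x_1)^\alpha$, and $s\Psi(s,x)\simeq\psi(x)$ for $s\ge f(x_1)^\alpha/K$. Apply \eqref{cks} and scaling to the complement of the exterior ball at a boundary point nearest to $x$. This gives
\begin{equation}\label{ext}
p_D(s,x,z)\lesssim\Psi(s,x)p(s,x,z),\qquad s\le Kf(x_1)^\alpha .
\end{equation}
There is $c_0\in(0,1/2)$ such that, for $r\le c_0f(x_1)$, some ball $B_{x,r}\subset D$ of radius $r$ contains $x$ at distance $r\wedge\delta_D(x)$ from its boundary. By \eqref{cks},
\begin{equation}\label{int}
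\Pp^x(\tau_{B_{x,r}}>Kr^\alpha)\gtrsim1\wedge(\delta_D(x)/r)^{\alpha/2}.
\end{equation}

We use two standard consequences of the L\'evy system; compare \cite{BGR}. If $U_1\ni x$ and $U_2\ni y$ are disjoint open subsets of $D$, then the paths that jump from $U_1$ to $U_2$ give
\begin{equation}\label{jump}
p_D(t,x,y)\gtrsim\operatorname{diam}(U_1\cup U_2)^{-d-\alpha}\int_0^t\Pp^x(\tau_{U_1}>s)\,\Pp^y(\tau_{U_2}>t-s)\,ds .
\end{equation}
Next, let $\tau=\tau_{D\cap B(x,r)}$. Dynkin's formula gives $\Pp^x(X_\tau\notin B(x,r))\lesssim r^{-\alpha}\Ee^x\tau$. So, if $F(s,v)\ge0$ vanishes for $v\notin D$, then
\begin{equation}\label{exit}
\Ee^xF(\tau,X_\tau)\lesssim\Ee^x\tau\cdot\sup_s\Big(r^{-\alpha}\sup_{B(x,2r)}F(s,\cdot)+\int_{B(x,2r)^c}\frac{F(s,v)}{|v-x|^{d+\alpha}}\,dv\Big).
\end{equation}

\begin{lemma}\label{mean}
For $x,z\in D$ and $s>0$, we have $\Ee^x\tau_D\lesssim\psi(x)$ and $p_D(s,x,z)\lesssim\psi(x)|x-z|^{-d-\alpha}$.
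\end{lemma}

\begin{proof}
The function $F(v)=\Ee^v\tau_D$ is bounded, because $D$ lies in a cylinder. Let $r=\sqrt{f(x_1)}$, $W=D\cap B(x,r)$ and $s_0=f(x_1)^\alpha$. By \eqref{slow}, $W$ lies in a cylinder of radius $Cf(x_1)$, so $\sup_v\Ee^v\tau_W\lesssim s_0$. Hence, by \eqref{ext},
\[
\Ee^x\tau_W\lesssim\int_0^{s_0}\Pp^x(\tau_D>s)\,ds+s_0\Pp^x(\tau_D>s_0)\lesssim\psi(x).
\]
Since $F(x)=\Ee^x\tau_W+\Ee^xF(X_{\tau_W})$, \eqref{exit} gives $F(x)\lesssim\psi(x)r^{-\alpha}\lesssim f(x_1)^{\alpha/2}$. Insert this bound into \eqref{exit} again. By \eqref{slow}, the bracket there is now at most
\[
C+C\int_r^\infty(\zeta\wedge1)^{\alpha+2(d-1)}\zeta^{-d-\alpha}\,d\zeta\lesssim1 .
\]
So $F\lesssim\psi$. The second claim is \eqref{exit} with $r=|x-z|/3$, applied to $(s',v)\mapsto p_D(s-s',v,z)1_{\{s'<s\}}$.
\end{proof}

\subsection{The heat kernel of a cylinder}

Let $\cC_R:=\R\times R\B$ and $\cC:=\cC_1$. Write $h(v):=h(\tilde v)\simeq\delta_\cC(v)^{\alpha/2}$ and $k(s,v,z):=e^{\lambda s}p_\cC(s,v,z)$. Since $\tilde X$ is the symmetric $\alpha$-stable process in $\R^{d-1}$, the process $e^{\lambda s}h(X_s)1_{\{s<\tau_\cC\}}$ is a martingale.

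We have $\sqrt{b(T)}\le\rho(T)\lesssim T\lesssim b(T)\wedge b(T)^{\beta/2}$. The function $\rho$ is comparable to an increasing doubling function, and $T^{-1/\alpha}\rho(T)$ is comparable to a decreasing function. Given $T\ge1$, put
\[
\Xi(r):=1\ \text{ if }r\ge\rho(T),\qquad\Xi(r):=T^N\ \text{ otherwise.}
\]
From $b^{-1/2}e^{-r^2/(4b)}\lesssim b^{\beta/2}e^{-r^2/(8b)}r^{-d-\alpha}$ we get
\begin{equation}\label{Htail}
H(s,r)\lesssim\Xi(r)\,T\,r^{-d-\alpha},\qquad1\le s\le T,\ r>0 .
\end{equation}
Moreover,
\begin{equation}\label{Hstab}
H(T',r')\simeq H(T,r)\qquad\text{if }|T-T'|+|r-r'|\le K .
\end{equation}
Indeed, the second terms are comparable, and they dominate for $|r|\ge C\rho(T)$. For smaller $|r|$ the Gaussian exponents differ by $O(\rho/b+\rho^2/(Tb))=O(1)$.

\begin{proposition}\label{cyl}
For $s\ge1/K$ and $v,z\in\cC$, we have $k(s,v,z)\simeq h(v)h(z)H(s\vee1,v_1-z_1)$.
\end{proposition}

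\begin{proof}
(i) \emph{Reduction.} For $s$ in a compact subset of $(0,\infty)$, \eqref{cks} gives
\begin{equation}\label{one}
k(s,v,z)\simeq h(v)h(z)j(v_1-z_1).
\end{equation}
So let $s\ge3$ and $n=\lfloor s\rfloor$. Put $q_n(r):=\iint_{\B\times\B}h(u)k(n,(0,u),(r,u'))h(u')\,du\,du'$. The semigroup property and \eqref{one} give $k(s,v,z)\simeq h(v)h(z)(j*q_{n-2}*j)(v_1-z_1)$. Taking $s=n$ and integrating, we get $q_n\simeq j*q_{n-2}*j$. By \eqref{Hstab}, it remains to prove $q_n\simeq H(n,\cdot)$ almost everywhere.

Realize $X$ as a Brownian motion with generator $\Delta$, time-changed by an independent $\alpha/2$-stable subordinator $S$. For $F$ depending on $(\tilde X,S)$ up to time $n$, define
\[
\Ee^*F:=e^{\lambda n}\int_\B h(u)\,\Ee^{(0,u)}[F\,h(X_n);\,n<\tau_\cC]\,du .
\]
The first Brownian coordinate is independent of $(\tilde X,S)$, so $q_n(r)=\Ee^*g(S_n,r)$. Under $\Pp^*$, $Z_i:=\tilde X_i$ is a stationary Markov chain. By \eqref{one}, it satisfies Doeblin's condition. Let $\xi_i:=S_i-S_{i-1}$. Given the past, the law of $(Z_i,\xi_i)$ depends only on $Z_{i-1}$. Let $\mu_u$ be the law of $\xi_i$ given $Z_{i-1}=u$.

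(ii) \emph{One increment.} Let $\gamma:=\beta/2$. By \eqref{one}, $\int g(s,r)\mu_u(ds)\simeq j(r)$, uniformly in $u$. We claim that
\begin{equation}\label{mu}
\int s^{-1/2}\mu_u(ds)\lesssim1,\qquad\mu_u((s,\infty))\simeq1\wedge s^{-\gamma}.
\end{equation}
The first bound follows by letting $r\to0$. Since $g(s,r)\gtrsim1/r$ for $s\in[r^2,2r^2]$, a dyadic sum gives the upper bound on the tail. Next,
\begin{equation}\label{gb}
g(s,r)\lesssim r^{-1}\big(1\wedge(s/r^2)^{\gamma+1}\big),\qquad r>0 .
\end{equation}
With the upper bound on the tail, this gives $r^{-\beta}\lesssim\mu_u((\varepsilon r^2,\infty))+\varepsilon r^{-\beta}$ for $r\ge1$. A small $\varepsilon$ yields the lower bound.

Let $m(v):=\Ee^*(\xi_1\wedge v)$. We claim that, for $v\ge1$,
\begin{equation}\label{m}
m(v)\lesssim v^{1-\gamma}\ \ (\beta<2),\qquad m(v)=\sigma\log v+O(1)\ \ (\beta=2),\qquad m(v)=\sigma+O(v^{1-\gamma})\ \ (\beta>2).
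\end{equation}
The first case follows from \eqref{mu}. For the others, let $A_\varepsilon$ be the Dirichlet operator on $L^2(\B)$ with symbol $(\varepsilon+|\zeta|^2)^{\alpha/2}$. Then $\Ee^*e^{-\varepsilon\xi_1}=\langle h,e^{-(A_\varepsilon-\lambda)}h\rangle$. The operator $B_\varepsilon=A_\varepsilon-A_0$ satisfies $0\le B_\varepsilon\le\varepsilon^{\alpha/2}$ and $(A_\varepsilon-\lambda)h=B_\varepsilon h$. Hence $\|B_\varepsilon h\|_2^2\le\varepsilon^{\alpha/2}\langle h,B_\varepsilon h\rangle$. Since $|e^{-a}-1+a|\le a^2$ for $a\ge0$, the spectral theorem gives
\[
1-\Ee^*e^{-\varepsilon\xi_1}=\big(1+O(\varepsilon^{\alpha/2})\big)\int_{\R^{d-1}}\big((\varepsilon+|\zeta|^2)^{\alpha/2}-|\zeta|^\alpha\big)|\hat h(\zeta)|^2\,d\zeta .
\]
If $\beta>2$, divide by $\varepsilon$ and let $\varepsilon\to0$. This gives $\Ee^*\xi_1=\sigma$, and \eqref{mu} gives the error term. If $\beta=2$, then $d=2$ and $\alpha=1$. Since $\hat h$ is smooth, the right side equals $\sigma\varepsilon\log(1/\varepsilon)+O(\varepsilon)$. By \eqref{mu}, the left side equals $\varepsilon m(1/\varepsilon)+O(\varepsilon)$. This proves \eqref{m}.

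(iii) \emph{Concentration.} Write $b=b(n)$. We show by the usual truncation argument (cf.\ \cite{Nag}) that
\begin{equation}\label{conc}
\Pp^*(|S_n-b|>v)\lesssim nv^{-\gamma}(1+b/v)^{3\gamma},\qquad v>0 .
\end{equation}
First let $v\ge n^{3/4}\vee n^{1/\gamma}$. Put $F(u)=\int(s\wedge v)\mu_u(ds)$, and let $P$ be the transition operator of $Z$. By Doeblin's condition, the equation $\chi-P\chi=F-m(v)$ has a solution with $\|\chi\|_\infty\lesssim\|F\|_\infty$. Then
\[
Y_i:=\xi_i\wedge v-m(v)+\chi(Z_i)-\chi(Z_{i-1})
\]
are martingale differences. Let $p=12\gamma$ and $\gamma'=\gamma\wedge\frac32$. By \eqref{mu} and Jensen's inequality, the conditional moments of $Y_i$ of orders $2$ and $p$ are $O(v^{2-\gamma'})$ and $O(v^{p-\gamma})$. Rosenthal's inequality for martingales \cite[Theorem 21.1]{Bur} bounds $\Ee^*|\sum Y_i|^p$ by a constant times $\Ee^*(\sum\Ee^*[Y_i^2\,|\,\text{past}])^{p/2}+\sum\Ee^*|Y_i|^p$. Since also $\Pp^*(\max_{i\le n}\xi_i>v)\lesssim nv^{-\gamma}$, we get
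\[
\Pp^*(|S_n-nm(v)|>v)\lesssim nv^{-\gamma}+(nv^{-\gamma'})^{6\gamma}\lesssim nv^{-\gamma}.
\]
For $\gamma>3/2$ we used $nv^{-3/2}\le v^{-1/6}$ here. By \eqref{m}, $|nm(v)-b|\lesssim v$. This proves \eqref{conc} for $v\ge C(n^{3/4}\vee n^{1/\gamma})$. For smaller $v$ the right side of \eqref{conc} is bounded below, because $b\gtrsim n$.

For $1\le s\le b$, \eqref{mu} gives
\[
1-\int e^{-v/s}\mu_u(dv)\gtrsim s^{-1}\int_0^s(1\wedge v^{-\gamma})\,dv\gtrsim n^{-1}\sqrt{b/s}.
\]
So $\Pp^*(S_n\le s)\le e\,\Ee^*e^{-S_n/s}\lesssim e^{-c\sqrt{b/s}}$. Also $\Ee^*[S_n^{-1/2};S_n\le1]\le\Ee^*[\xi_1^{-1/2};\xi_2,\dots,\xi_n\le1]\lesssim e^{-cn}$. Hence
\begin{equation}\label{diag}
\Ee^*S_n^{-1/2}\lesssim b^{-1/2}.
\end{equation}

(iv) \emph{Conclusion.} Let $r>0$ and $\Pi:=n(b+r^2)^{-\gamma-1/2}$, so that $H(n,r)\simeq g(b,r)+\Pi$. Put $\zeta=1+r^2/b$ and $\Omega=\{|S_n-b|\le b/(2\zeta)\}$. On $\Omega$ we have $g(S_n,r)\simeq g(b,r)$. By \eqref{conc},
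\begin{equation}\label{bad}
\Pp^*(\Omega^c)\,g(2b,r)\lesssim nb^{-\gamma-1/2}\zeta^{4\gamma}e^{-\zeta/8}\lesssim\Pi .
\end{equation}
In particular, $g(b,r)\lesssim q_n(r)+\Pi$. Let $v=2(b+r^2)$. By \eqref{mu}, $\Pp^*(S_n>v)\ge1-(1-cv^{-\gamma})^n\gtrsim nv^{-\gamma}$. Then \eqref{conc} gives $\Pp^*(v<S_n\le Cv)\gtrsim nv^{-\gamma}$ for a large $C$. So $q_n(r)\gtrsim\Pi$, and the lower bound follows.

For $r^2\le4b$, the upper bound is \eqref{diag}. For $r^2>4b$, the function $g(\cdot,r)$ increases on $(0,2b]$. So \eqref{bad} gives $\Ee^*[g(S_n,r);S_n\le2b]\lesssim g(b,r)+\Pi$. Finally, \eqref{gb} and \eqref{conc} give
\[
\Ee^*[g(S_n,r);S_n>2b]\lesssim r^{-2\gamma-3}\int_0^{r^2}s^\gamma\,\Pp^*(S_n>s\vee2b)\,ds\lesssim\Pi .\qedhere
\]
\end{proof}

\subsection{Open subsets of a cylinder}\label{sub}

Fix $T\ge1$. For an open set $U\subset\cC$ put
\[
k_U(s,\cdot,\cdot):=e^{\lambda s}p_U(s,\cdot,\cdot),\qquad m_U(s,x):=e^{\lambda s}\Pp^x(\tau_U>s),\qquad G_U(x):=\int_0^Tm_U(s,x)\,ds .
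\]
The constants in this subsection do not depend on $U$ or $T$. By \eqref{cks} and Proposition \ref{cyl}, $m_\cC(s,v)\lesssim1\wedge(h(v)/\sqrt{s\wedge1})$. Together with the Markov property, this gives
\begin{equation}\label{mass}
G_U\lesssim Th,\qquad m_U(s',x)\lesssim m_U(s,x)\ \text{ for }s\le s'.
\end{equation}
By \eqref{cks}, Proposition \ref{cyl} and \eqref{Htail},
\begin{equation}\label{ktail}
k(s,v,z)\lesssim\Xi(r)\,T\,h(v)h(z)\,r^{-d-\alpha},\qquad s\le T,\ |v_1-z_1|\ge r>0 .
\end{equation}

\begin{lemma}\label{dyn}
Fix $c>0$. Let $x\in U$, $r\ge c$ and $W=\{v\in U:|v_1-x_1|<r\}$. Put $\kappa=1/T$ if $r\ge c\rho(T)$, and $\kappa=1$ otherwise. Then
\[
\Ee^x\big[e^{\lambda\tau_W}h(X_{\tau_W});\ \tau_W\le T,\ X_{\tau_W}\in U\big]\lesssim\kappa\,G_W(x).
\]
If $r\ge c\rho(T)$, then $G_U(x)\lesssim G_W(x)$.
\end{lemma}

\begin{proof}
Take a smooth $\chi:\R\to[0,1]$ with $\chi(x_1)=0$, $\chi=1$ outside $(x_1-r,x_1+r)$ and $|\chi''|\lesssim r^{-2}$. Let $F(v)=\chi(v_1)h(v)$. The kernel $k(\varepsilon,v,z)$ preserves $h$ and is even in $z_1-v_1$. So, for $\varepsilon\le1$ and $v\in\cC$,
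\[
\Big|\int k(\varepsilon,v,z)F(z)\,dz-F(v)\Big|\lesssim\varepsilon\int_\cC\frac{1\wedge(|z_1-v_1|/r)^2}{|z-v|^{d+\alpha}}\,dz\lesssim\varepsilon\Big(\frac1{r^2}+\int_1^\infty\frac{1\wedge(\zeta/r)^2}{\zeta^{1+\beta}}\,d\zeta\Big)\lesssim\varepsilon\kappa .
\]
Let $Y_s=e^{\lambda s}F(X_s)1_{\{s<\tau_\cC\}}$ and $\tau=\tau_W\wedge T$. Summing the increments of $Y$ along $\varepsilon\mathbb N$, we get
\[
\Ee^xY_{\varepsilon\lceil\tau/\varepsilon\rceil}\lesssim\kappa\varepsilon\sum_{i\ge0}e^{\lambda i\varepsilon}\Pp^x(\tau>i\varepsilon).
\]
Let $\varepsilon\to0$. Right continuity and Fatou's lemma give the first claim. The second follows from the first, from \eqref{mass}, and from
$G_U(x)\le G_W(x)+\Ee^x[e^{\lambda\tau_W}G_U(X_{\tau_W});\tau_W\le T,\ X_{\tau_W}\in U]$.
\end{proof}

The first part of the next lemma adapts the decomposition of \cite[Lemma 2]{BGR} to the weight $e^{\lambda s}h$.

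\begin{lemma}\label{far}
{\rm(i)} Let $x,z\in U$ with $|x_1-z_1|\ge6w$, where $w\ge1$, and let $0<2s_0\le s\le T$. If $k_U(s_0,z,\cdot)\le\varepsilon\,p(s_0,z,\cdot)$, then
\[
k_U(s,x,z)\lesssim\Xi(w)\,\varepsilon\,G_U(x)\,|x_1-z_1|^{-d-\alpha}.
\]

{\rm(ii)} Let $w\ge1$, $U\subset\{v_1>a\}$ and $U'=U\cap\{v_1>a+w\}$. Assume either that $t=T$, or that $t\le T$ and $U\subset\cC_{1/2}$. Then, for $x,y\in U$ with $x_1\wedge y_1\ge a+7w$,
\[
k_U(t,x,y)-k_{U'}(t,x,y)\lesssim\Xi(w)\,\frac{w\,G_U(x)G_U(y)}{(x_1-a)^{d+\alpha}(y_1-a)^{d+\alpha}}.
\]
\end{lemma}

\begin{proof}
Let $r\ge1$, and let $W$ be as in Lemma \ref{dyn}. For $s\le T$ and $z\in\cC$ with $|z_1-x_1|\ge3r$, we have
\begin{equation}\label{hat}
k_U(s,x,z)\le\hat k(s,x,z):=\Ee^x\big[e^{\lambda\tau_W}k(s-\tau_W,X_{\tau_W},z);\ \tau_W<s,\ X_{\tau_W}\in U\big]\lesssim\frac{\Xi(r)G_U(x)}{r^{d+\alpha}}.
\end{equation}
Indeed, for exit points $v$ with $|v_1-x_1|\le2r$ we use \eqref{ktail} and Lemma \ref{dyn}. The other exit points are reached by a jump longer than $r$. By the L\'evy system and $\int k(s',v,z)\,dv\lesssim1$, they contribute at most $Cr^{-d-\alpha}G_W(x)$.

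(i) Write $k_U(s,x,z)=\int k_U(s-s_0,x,v)k_U(s_0,v,z)\,dv$. Where $|v_1-x_1|\ge|x_1-z_1|/2$, apply \eqref{hat} to the first factor. Elsewhere the second factor is at most $C\varepsilon s_0|x_1-z_1|^{-d-\alpha}$, and $s_0\,m_U(s-s_0,x)\lesssim G_U(x)$ by \eqref{mass}.

(ii) Let $\tau=\tau_{U'}$ and $\Omega=\{\tau\le t/2,\ \tau<\tau_U\}$. A path that leaves $U'$ does so in the first or in the second half of the time interval. So, by symmetry and the strong Markov property,
\begin{equation}\label{half}
p_U(t,x,y)-p_{U'}(t,x,y)\le\Ee^x[p_U(t-\tau,X_\tau,y);\Omega]+\Ee^y[p_U(t-\tau,X_\tau,x);\Omega].
\end{equation}
On $\Omega$, the point $X_\tau$ lies in $A:=(a,a+w]\times\B$, and
\[
k_U(t-\tau,X_\tau,y)\lesssim\Xi(w)\,h(X_\tau)\,G_U(y)\,(y_1-a)^{-d-\alpha}.
\]
If $t=T$, this is (i) with $s_0=1/4$, by \eqref{cks}. If $U\subset\cC_{1/2}$, it is \eqref{hat}, because $h\simeq1$ on $U$.

By Proposition \ref{cyl}, $h(v)\lesssim\Xi(w)\int_Ak(s,v,z)\,dz$ for $v\in A$ and $s\in[T/2,T]$. Take $3r=x_1-a-w$. On $\Omega$ we have $\tau_W\le\tau$ and $X_{\tau_W}\in U$. So the strong Markov property and \eqref{hat} give
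\[
\Ee^x[e^{\lambda\tau}h(X_\tau);\Omega]\lesssim\Xi(w)\int_A\hat k(T,x,z)\,dz\lesssim\Xi(w)\,w\,G_U(x)(x_1-a)^{-d-\alpha}.
\]
This bounds the first term of \eqref{half}. The second term is bounded in the same way.
\end{proof}

We shall apply these results in $\cC_R$ by scaling. Then $\lambda$ becomes $\lambda R^{-\alpha}$, the time $T$ becomes $TR^\alpha$, and the lengths $1$ and $\rho(T)$ become $R$ and $R\rho(T)$. The bound in Lemma \ref{far}(i) keeps its form, and the bound in (ii) is multiplied by $R^{d-1}$.

\begin{lemma}\label{box}
For each $K\ge1$ there is $K'=K'(K)>K$ with the following property. Let $T\ge1$, $w=R\rho(T)$, $R/4\le R'\le R$ and $Z=(u-K'w,u+K'w)\times R'\B$. Let $v,z\in Z$ with $|v_1-u|\vee|z_1-u|\le Kw$. Then
\[
p_Z(s,v,z)\ge\tfrac12p_{\cC_{R'}}(s,v,z)\qquad\text{for }R'^\alpha\le s\le TR^\alpha .
\]
If $|\tilde v|\le R'/2$, then $\Pp^v(\tau_Z>s)\gtrsim\exp(-\lambda sR'^{-\alpha})$ for $0\le s\le TR^\alpha$.
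\end{lemma}

\begin{proof}
Scale so that $R'=1$. Then $\rho(s)\lesssim w$. For large $K'$, apply \eqref{ktail} with $s$ in place of $T$, and use the martingale property of $e^{\lambda s}h(X_s)1_{\{s<\tau_\cC\}}$. This gives
\[
(k-k_Z)(s,v,z)=\Ee^v[e^{\lambda\tau_Z}k(s-\tau_Z,X_{\tau_Z},z);\tau_Z<s]\lesssim h(v)h(z)\,s\,((K'-K)w)^{-d-\alpha}.
\]
On the other hand, $k(s,v,z)\gtrsim h(v)h(z)s(Kw)^{-d-\alpha}$. So the first claim holds for large $K'$. Integrating it over $z$ gives $m_Z(TR^\alpha,v)\gtrsim h(v)$. The second claim now follows from \eqref{mass}.
\end{proof}

\section{Case I: $t\le Kf(y_1)^\alpha$ for any given $K$}

\begin{proposition}\label{short}
For $x,y\in D$ and $0<t\le K(f(x_1)\vee f(y_1))^\alpha$, we have $p_D(t,x,y)\simeq p(t,x,y)\Psi(t,x)\Psi(t,y)$.
\end{proposition}

\begin{proof}
Assume that $y_1\le x_1$.

\emph{Lower bound.} Let $B_x=B_{x,r}$ with $r=c_0(t^{1/\alpha}\wedge f(x_1))$, and define $B_y$ likewise. By \eqref{int}, $\int_0^t\Pp^x(\tau_{B_x}>s)\,ds\gtrsim t\Psi(t,x)$ and $\Pp^y(\tau_{B_y}>t)\gtrsim\Psi(t,y)$. If the two balls are disjoint, \eqref{jump} gives the claim.

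Otherwise $|x-y|\lesssim t^{1/\alpha}$, and both radii are comparable to $t^{1/\alpha}$ by \eqref{slow}. By \eqref{cks}, the killed process started at $x$ lies in the concentric half of $B_x$ at time $t/3$ with probability at least $c\Psi(t,x)$. The same holds for $y$. For $u$ and $v$ in these half balls, $p_D(t/3,u,v)\gtrsim t^{-d/\alpha}$. This follows from \eqref{cks} for a ball if $|u-v|t^{-1/\alpha}$ is small, and from \eqref{jump} if it is not. The semigroup property completes the lower bound.

\emph{Upper bound.} If $f(x_1)\ge f(y_1)/2$ or $t\le f(x_1)^\alpha$, then \eqref{ext} applies at both $x$ and $y$ with $s=t/2$. The semigroup property then gives the claim. Otherwise $|x-y|\gtrsim f(y_1)\gtrsim t^{1/\alpha}$ and $t\Psi(t,x)\simeq\psi(x)$. Split $\int p_D(t/2,x,z)p_D(t/2,z,y)\,dz$ according to whether $|z-x|\ge|x-y|/2$. By Lemma \ref{mean} and \eqref{ext},
\[
|x-y|^{d+\alpha}p_D(t,x,y)\lesssim\psi(x)\Pp^y(\tau_D>t/2)+t\,\Pp^x(\tau_D>t/2)\Psi(t,y)\lesssim\psi(x)\Psi(t,y).\qedhere
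\]
\end{proof}

Since $\Ee^x\tau_D\to0$ as $|x|\to\infty$, the killed semigroup is compact and has a bounded positive ground state $\phi_1$; see \cite{Kw}. The following estimate goes back to \cite{Kw}. We include a proof under our assumptions.

\begin{lemma}\label{gs}
We have $\phi_1\simeq\phi$ on $D$.
\end{lemma}

\begin{proof}
We use $\phi_1=e^{\lambda_D}\int p_D(1,\cdot,z)\phi_1(z)\,dz$. Restricting $z$ to a fixed ball and applying Proposition \ref{short}, we get $\phi_1\gtrsim\phi$. By Lemma \ref{mean} and $p_D(1,x,z)\lesssim\Pp^x(\tau_D>1/2)$, we have $\phi_1\lesssim\psi\cdot(j*\phi_1)$. Since $\psi$ vanishes at infinity, $\phi_1\le C_\varepsilon j+\varepsilon\,j*\phi_1$ for every $\varepsilon>0$. As $j*j\lesssim j$, iteration with a small $\varepsilon$ gives $\phi_1\lesssim j$. Hence $\phi_1\lesssim\psi\,j=\phi$.
\end{proof}

\section{Case II: $t\ge f(y_1)^\alpha$}

In this section $x,y\in D$, $y_1\le x_1$ and $t\ge f(y_1)^\alpha$. We call the pair $(x,y)$ \emph{flat} if $M_f(x_1)\vee M_f(y_1)\le M$. Constants in statements about flat pairs may depend on $M$, and $T_*\ge3$ denotes a sufficiently large constant of this kind.

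\subsection{Comparison of the three terms}

Let $a\le y_1$ and $u\in\{x_1,y_1\}$. Considering the cases $f(u)\le f(a)/2$ and $f(u)>f(a)/2$ separately, we find
\begin{equation}\label{theta}
\theta(u,a)\simeq f(u)^\alpha\Big(T_a\wedge\frac1{1-f(u)/f(a)}\Big).
\end{equation}
Put
\[
\cI^*(a):=\frac{\psi(x)\psi(y)f(a)^{d-1}e^{-tV(a)}}{(f(a)+x_1-a)^{d+\alpha}(f(a)+y_1-a)^{d+\alpha}}.
\]
From \eqref{theta}, \eqref{Htail} and $f(a)\lesssim\ell_a\lesssim T_af(a)$ we get
\begin{equation}\label{crude}
T_a^{-N}\cI^*(a)\lesssim\cI(a)\lesssim T_a^N\cI^*(a),\qquad\cL\lesssim T_{y_1}^Nf(y_1)\cI^*(y_1).
\end{equation}
By \eqref{slow} and the monotonicity of $V$,
\begin{equation}\label{left}
\cI^*(a)\lesssim\cI^*(a')\quad\text{and}\quad T_{a'}\simeq T_a\qquad\text{for }a-f(a)\le a'\le a .
\end{equation}

Let $w_a:=f(a)\rho(T_a)$ and $L(a):=\log(e+a_+/f(a))$. Since $T^{-1/\alpha}\rho(T)$ is comparable to a decreasing function,
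\begin{equation}\label{w}
w_{a'}\lesssim w_a\qquad\text{for }a\le a'.
\end{equation}
Put $K_0=1+8(d+\alpha+1)/\lambda$. With $K'$ from Lemma \ref{box}, put $K_1=K'(3)$ and $K_2=K'(3K_1)$. We call $a\le y_1$ \emph{active} if
\[
a\ge a_*\quad\text{and}\quad T_a\le K_0L(a).
\]
Here $a_*$ is a constant so large that $4K_2w_a\le a$ for all active $a$. It exists because $w_a/a\lesssim L(a)f(a)/a$ when $T_a\le K_0L(a)$, and the right side tends to $0$.

\begin{lemma}\label{act}
{\rm(i)} If $a\le y_1$ is not active, then $T_a^N\cI^*(a)\lesssim(1+a_+)^{-2}\cG$.

{\rm(ii)} If the pair is flat and $a$ is active, then
\begin{equation}\label{flat}
|f(s)-f(u)|\lesssim\frac{|s-u|}{T_a\rho(T_a)}=\frac{f(a)}{T_a}\,\frac{|s-u|}{w_a},\qquad u\in\{x_1,y_1\},\ s\ge a .
\end{equation}
If in addition $y_1-a\le7w_a$, then $f(a)\simeq f(y_1)$ and $|T_a-T_{y_1}|\lesssim1$. In particular, $\ell_a\simeq\ell_{y_1}$ and $e^{-tV(a)}\simeq e^{-tV(y_1)}$.
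\end{lemma}

\begin{proof}
(i) We have $1+|x|\lesssim e^{L(a)}(f(a)+x_1-a)$, and the same for $y$. Since $V\ge2\lambda_D$, we also have $T_a^Ne^{-tV(a)}\lesssim e^{-\lambda_Dt}e^{-tV(a)/4}$. Therefore
\[
T_a^N\cI^*(a)\lesssim\cG\exp\big(2(d+\alpha)L(a)-tV(a)/4\big).
\]
For $a<a_*$ the exponential is bounded. If $T_a>K_0L(a)$, then $tV(a)=\lambda T_a$, and the exponential is at most $e^{-2L(a)}\lesssim(1+a_+)^{-2}$.

(ii) By flatness and the Lipschitz property of $\sqrt f$, the difference quotient is at most $C(\omega(a)\wedge\sqrt{f(a)})$. Now $T_a\lesssim\log(e+a)\vee\log(e+1/f(a))$, $T\rho(T)\lesssim T^2$ and $\sqrt f\lesssim\log^{-2}(e+1/f)$. This gives \eqref{flat}. The remaining claims follow from \eqref{flat} if $T_a\ge T_*$, and from \eqref{slow} if $T_a\le T_*$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}[Lower bound]\label{low}
We have $p_D(t,x,y)\gtrsim Q_{-N}(t,x,y)$. For a flat pair, $p_D(t,x,y)\gtrsim Q_0(t,x,y)$.
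\end{lemma}

\begin{proof}
(i) \emph{The term $\cG$.} Fix a ball $B$ with closure in $D$, and let $s=(t\wedge1)/3\gtrsim f(y_1)^\alpha$. By Proposition \ref{short}, $p_D(s,x,z)\gtrsim\phi(x)$ and $p_D(s,y,z)\gtrsim\phi(y)$ for $z\in B$. By the spectral theorem, $\iint_{B\times B}p_D(t-2s,z,z')\,dz\,dz'\gtrsim e^{-\lambda_Dt}$. Hence $p_D(t,x,y)\gtrsim\cG$. By Lemma \ref{act}(i) and \eqref{crude}, this also covers the integral over inactive $a$, and the term $\cL$ when $y_1$ is inactive.

(ii) \emph{Survival near the end points.} Let $a$ be active, $R=f(a)$, $w=w_a$ and $W_x=\{v\in D:|v_1-x_1|<K_1w\}$. This set contains $B_x:=B_{x,c_0f(x_1)}$. So \eqref{int} and \eqref{theta} give
\begin{equation}\label{A1}
A(x):=\int_0^{t/2}e^{sV(a)}\Pp^x(\tau_{W_x}>s)\,ds\gtrsim\psi(x)\gtrsim T_a^{-1}\Phi(x)\theta(x_1,a).
\end{equation}
Suppose that the pair is flat, $T_a\ge T_*$ and $f(x_1)\ge R/2$. By \eqref{flat}, $R':=f(x_1+K_1w)\ge f(x_1)(1-C/T_a)\ge R/4$. The set $(x_1-K_1w,x_1+K_1w)\times R'\B$ lies in $W_x$. By the L\'evy system and \eqref{int}, the process jumps from $B_x$ into $B((x_1+2R,0),R/8)$ with probability at least $cR^{-\alpha}\Ee^x\tau_{B_x}\gtrsim\Phi(x)$. The strong Markov property and Lemma \ref{box} then give
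\begin{equation}\label{surv}
\Pp^x(\tau_{W_x}>s)\gtrsim\Phi(x)e^{-sV(x_1)},\qquad s\le t .
\end{equation}
Consequently, for a flat pair,
\begin{equation}\label{A2}
A(x)\gtrsim\Phi(x)\theta(x_1,a).
\end{equation}
When $T_a\le T_*$ or $f(x_1)\le R/2$, this already follows from \eqref{theta} and $A(x)\gtrsim\psi(x)$. The same bounds hold for $y$.

(iii) \emph{The integral term.} Let $a$ be active, $z_1\in I_a:=[a-3K_1w_a,\,a-2K_1w_a]$ and $|\tilde z|\le R/2$. Since $f$ is non-increasing, the set $(z_1-K_1w,z_1+K_1w)\times R\B$ lies in $D$. It is disjoint from $W_x$ and $W_y$. By \eqref{jump} and Lemma \ref{box},
\[
p_D(t/2,x,z)\gtrsim A(x)(w_a+x_1-a)^{-d-\alpha}e^{-tV(a)/2},
\]
and likewise for $y$. Put $F(z_1)=\int p_D(t/2,x,z)p_D(t/2,z,y)\,d\tilde z$, so that $\int F=p_D(t,x,y)$. By \eqref{A1}, $F\gtrsim T_a^{-N}\cI(a)$ on $I_a$. By \eqref{A2}, $F\gtrsim\cI(a)$ on $I_a$ if the pair is flat and $y_1-a\ge w_a$.

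Fix $s$. By \eqref{w}, all $a$ with $s\in I_a$ have comparable $w_a$. Hence $\int1_{I_a}(s)w_a^{-1}\,da\lesssim1$. Averaging over $I_a$ and using Fubini's theorem and (i), we obtain
\begin{equation}\label{Ilow}
\int_0^{(y_1)_+}T_a^{-N}\cI(a)\,da\lesssim p_D(t,x,y).
\end{equation}
For a flat pair we obtain the same bound without $T_a^{-N}$, except for the active $a$ with $y_1-a<w_a$. For those $a$, Lemma \ref{act}(ii) and $\theta(x_1,a)\le\theta(x_1,y_1)$ bound the integral of $\cI$ by a constant times
\begin{equation}\label{near}
\Phi(x)\Phi(y)J(x_1,y_1)e^{-tV(y_1)}\int_0^\infty\frac{tf(y_1)^{d-1}\,d\zeta}{(\ell_{y_1}+\zeta)^{d+\alpha}}\lesssim\cL\,\frac{T_{y_1}}{b(T_{y_1})^{\beta/2}}\lesssim\cL .
\end{equation}

(iv) \emph{The term $\cL$.} Let $a=y_1$ be active. By \eqref{crude}, \eqref{left} and \eqref{Ilow}, $\cL\lesssim T_a^Np_D(t,x,y)$. This completes the proof of the first assertion. It remains to prove $\cL\lesssim p_D(t,x,y)$ for a flat pair with $T_a\ge T_*$.

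If $x_1-y_1\ge2K_1w$, then $W_x$ and $W_y$ are disjoint. By \eqref{jump}, \eqref{surv} for $y$, \eqref{A2} and \eqref{Htail},
\[
p_D(t,x,y)\gtrsim(x_1-y_1)^{-d-\alpha}\Phi(y)e^{-tV(y_1)}A(x)\gtrsim\cL .
\]
Otherwise, apply Lemma \ref{box} with $K=3K_1$, $u=y_1$ and $R'=f(y_1+K_2w)=R(1-O(1/T_a))$. Let $v\in B((x_1,0),R/8)$ and $z\in B((y_1,0),R/8)$. Then $(t-2R^\alpha)/R'^\alpha=T_a+O(1)$ and $(v_1-z_1)/R'=(x_1-y_1)/R+O(1)$. So Proposition \ref{cyl} and \eqref{Hstab} give
\[
p_D(t-2R^\alpha,v,z)\gtrsim R^{-d}e^{-tV(y_1)}H(T_a,(x_1-y_1)/R).
\]
By Proposition \ref{short}, $p_D(R^\alpha,x,v)\gtrsim\Phi(x)R^{-d}$ and $p_D(R^\alpha,z,y)\gtrsim\Phi(y)R^{-d}$. Integration over $v$ and $z$ finishes the proof.
\end{proof}

\subsection{Upper bounds}

Let $D_a:=D\cap\{v_1>a\}$ and $a_0:=f(0)$.

\begin{lemma}\label{bottom}
We have $p_D(t,x,y)-p_{D_{a_0}}(t,x,y)\lesssim\cG$.
\end{lemma}

\begin{proof}
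Choose $R_0$ with $D\subset\cC_{R_0/2}\cap\{v_1>-R_0\}$. Put $w=R_0+a_0$ and $t_0=(f(7w)\wedge R_0)^\alpha$. If $t<t_0$, then $y_1>7w$. In this case apply Lemma \ref{far}(ii) in $\cC_{R_0}$ with $T=1$, $U=D$ and $a=-R_0$. Since $G_D\lesssim\psi$ by Lemma \ref{mean}, the claim follows.

Let $t\ge t_0$. For $z\in D\setminus D_{a_0}$ and $v\in D$, Proposition \ref{short} and Lemma \ref{gs} give $p_D(t_0/2,z,v)\lesssim\phi_1(z)\phi_1(v)$. Hence $p_D(s,z,v)\lesssim e^{-\lambda_Ds}\phi_1(z)\phi_1(v)$ for all $s\ge t_0/2$. Insert this into \eqref{half} with $U=D$ and $U'=D_{a_0}$. Since $e^{\lambda_Ds}\phi_1(X_s)1_{\{s<\tau_D\}}$ is a martingale, both terms are at most $Ce^{-\lambda_Dt}\phi_1(x)\phi_1(y)$.
\end{proof}

For $0<a<y_1$ we apply Section \ref{sub} to $D_a\subset\cC_R$ with $T=T_a$. We take $R=f(a)$ if $t\ge f(a)^\alpha$, and $R=2f(a)$ otherwise. In both cases one of the assumptions of Lemma \ref{far}(ii) holds, and $e^{-\lambda tR^{-\alpha}}\simeq e^{-tV(a)}$. We write $G_a$ for $G_{D_a}$.

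\begin{lemma}\label{green}
We have $G_a(x)\lesssim T_a\psi(x)$. If the pair is flat and $a$ is active, then $G_a(x)\lesssim\Phi(x)\theta(x_1,a)$. The same bounds hold for $y$.
\end{lemma}

\begin{proof}
By \eqref{mass} and Lemma \ref{mean}, for $0<a'<x_1$ and $s>0$,
\begin{equation}\label{cum}
\int_0^se^{s'V(a')}\Pp^x(\tau_{D_{a'}}>s')\,ds'\lesssim\big(1+sf(a')^{-\alpha}\big)\psi(x).
\end{equation}
This gives the first bound. Let $\varepsilon=1-f(x_1)/f(a)$. By \eqref{theta}, it remains to prove $G_a(x)\lesssim\psi(x)/\varepsilon$ when $\varepsilon>1/T_a$. In that case $R=f(a)$. Choose $a'\in(a,x_1)$ with $f(a')=(R+f(x_1))/2$. By \eqref{flat}, $r:=x_1-a'\gtrsim\varepsilon T_aw_a\ge w_a$. The set $W$ of Lemma \ref{dyn} lies in $D_{a'}$, and $V(a')-V(a)\gtrsim\varepsilon R^{-\alpha}$. So that lemma, \eqref{cum} and an integration by parts give
\[
G_a(x)\lesssim\int_0^\infty e^{-c\varepsilon sR^{-\alpha}}e^{sV(a')}\Pp^x(\tau_{D_{a'}}>s)\,ds\lesssim\psi(x)/\varepsilon .\qedhere
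\]
\end{proof}

\begin{lemma}[Upper bound]\label{up}
We have $p_D(t,x,y)\lesssim Q_N(t,x,y)$. For a flat pair, $p_D(t,x,y)\lesssim Q_0(t,x,y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{bottom}, it suffices to bound $p_{D_{a_0}}(t,x,y)$, and we may assume $y_1>a_0$. Call $a$ \emph{wide} if the pair is flat, $a$ is active and $T_a\ge T_*$. Put $w(a)=w_a$ for wide $a$, and $w(a)=2f(a)$ otherwise. Define $a_{i+1}=a_i+w(a_i)$ as long as $y_1\ge a_i+7w(a_i)$. The sequence stops at some $a_n<y_1$, and
\[
p_{D_{a_0}}=\sum_{i<n}\big(p_{D_{a_i}}-p_{D_{a_{i+1}}}\big)+p_{D_{a_n}} .
\]
Denote the terms on the right, evaluated at $(t,x,y)$, by $P_0,\dots,P_n$.

(i) \emph{The terms with $i<n$.} Let $a=a_i$. By Lemmas \ref{far}(ii) and \ref{green}, $P_i\lesssim w_a\cI(a)$ if $a$ is wide. If $a$ is not wide, they give
\begin{equation}\label{narrow}
P_i\lesssim T_a^Nf(a)\cI^*(a).
\end{equation}

Let $a$ be wide, $a'\in[a-w_a,a]$ and $\zeta=t(V(a)-V(a'))\ge0$. We claim that $f(a')\lesssim(1+\zeta)f(a)$. This is clear if $f(a')\le2f(a)$. Otherwise $\zeta\gtrsim T_a$, while $f(a')\lesssim w_a\lesssim T_af(a)$ because $f$ is Lipschitz. The claim gives $\ell_{a'}\lesssim(1+\zeta)\ell_a$. For $u\in\{x_1,y_1\}$ we also have $\theta(u,a)\lesssim(1+\zeta)\theta(u,a')$ and $u-a'\le2(u-a)$. Hence
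\[
\cI(a)\lesssim(1+\zeta)^Ne^{-\zeta}\,\cI(a')\lesssim\cI(a').
\]
By \eqref{w}, for a small $c$ the intervals $(a_i-cw_{a_i},a_i]$ with $a_i$ wide are disjoint. They lie in $[0,y_1]$. So the wide terms with $i<n$ add up to at most $C\int_0^{y_1}\cI(a)\,da$.

(ii) \emph{The last term.} Let $a=a_n$, so that $y_1-a<7w(a)$. Then $f(y_1)\simeq R$, by \eqref{slow} or Lemma \ref{act}(ii). Let $s_0=f(y_1)^\alpha/3$. If $x_1-y_1\ge6w(a)$, then Lemma \ref{far}(i) and \eqref{ext} give
\begin{equation}\label{last1}
P_n\lesssim\Xi\,\Phi(y)\,G_a(x)\,(x_1-y_1)^{-d-\alpha}e^{-tV(a)},
\end{equation}
where $\Xi=1$ for wide $a$ and $\Xi=T_a^N$ otherwise.

If $x_1-y_1<6w(a)$, then also $f(x_1)\simeq R$. Use \eqref{ext} on the first and last time intervals of length $s_0$, and Proposition \ref{cyl} in between. The semigroup property of $k$, Proposition \ref{cyl} and \eqref{Hstab} show that $j*H(T,\cdot)*j\simeq H(T,\cdot)$. Hence
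\begin{equation}\label{last2}
P_n\lesssim\Phi(x)\Phi(y)R^{-d}H(T_a,(x_1-y_1)/R)\,e^{-tV(a)}.
\end{equation}

If $a$ is not wide, then \eqref{last1} (with Lemma \ref{green}) and \eqref{last2} both give \eqref{narrow} for $i=n$. If $a$ is wide, both give $P_n\lesssim\cL$ by Lemma \ref{act}(ii). For \eqref{last1} we use $G_a(x)\lesssim\Phi(x)\theta(x_1,y_1)$. For \eqref{last2} we use \eqref{Hstab} and two consequences of \eqref{flat}, namely $\theta(x_1,y_1)\simeq t$ and $(x_1-y_1)/R=(x_1-y_1)/f(y_1)+O(1)$.

(iii) \emph{The sum of the terms \eqref{narrow}.} The intervals $(a_i-f(a_i),a_i]$ are disjoint and lie in $[0,y_1]$. By \eqref{crude} and \eqref{left}, the terms \eqref{narrow} add up to at most $C\int_0^{y_1}T_a^N\cI(a)\,da$. This proves the first assertion.

For a flat pair, a point $a_i$ that is not wide either has $T_{a_i}\le T_*$ or is inactive. The points of the first kind contribute at most $C\int_0^{y_1}\cI(a)\,da$. By Lemma \ref{act}(i), those of the second kind contribute at most $C\cG\sum_if(a_i)(1+a_i)^{-2}\lesssim\cG$.
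\end{proof}

\section{Further remarks for Theorem \ref{main}}

Theorem \ref{main} is the combination of Proposition \ref{short}, Lemmas \ref{low} and \ref{up}, and Remark \ref{rem}(ii). We now prove the two remaining statements of Section 1.

\begin{proof}[Proof of Corollary \ref{cor}]
The assumption implies \eqref{F}. It also gives $\log(f(a)/f(u))\lesssim\log((1+u)/(1+a))$ for $0\le a\le u$, and so $L(a)\lesssim\log(e+a)$. Let $\cI'(a)=\phi(x)\phi(y)f(a)^{d-1}e^{-tV(a)}$. We must show that $\cI$ can be replaced by $\cI'$ in $Q_0$.

Since $\cI'\lesssim\cI^*$, the inactive points contribute $O(\cG)$ to both integrals. For active $a$ we have $\ell_a\le a$, so $\cI'(a)\lesssim\cI(a)$ by \eqref{theta}. Fix a small $\varepsilon>0$. If $f(a)\ge(1+\varepsilon)f(y_1)$, then $\theta(u,a)\simeq f(u)^\alpha$ and $u-a\gtrsim1+u$ for $u\in\{x_1,y_1\}$. So $\cI(a)\lesssim\cI'(a)$.

For the remaining active $a$ we have $f(a)\simeq f(y_1)$, $\ell_a\simeq\ell_{y_1}$ and $T_{y_1}\simeq T_a\lesssim\log(e+y_1)$. Also
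\[
t(V(y_1)-V(a))\lesssim\log(e+y_1)\,\log(f(a)/f(y_1)).
\]
This quantity is bounded when $y_1-a\le\sqrt{y_1}$, so these $a$ contribute $O(\cL)$, as in \eqref{near}. For small $\varepsilon$ it is always at most $\frac14\log(e+y_1)$. So the points with $y_1-a>\sqrt{y_1}$ contribute at most $C\cL\,T_{y_1}y_1^{1/4-\beta/2}\lesssim\cL$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opt}]
For large $n$ let $s_n=\exp(2^n)$, $R=2^{-n}$ and $T=2^n/\lambda$. Choose $A=A_n\to\infty$ with $A^5\le T$ and $A^3\le\inf_{s\ge s_n}\eta(s)$. Put
\[
b=b(T),\quad b_1=b(T/A),\quad b_2=b(T-T/A),\quad r=\big(b\log(e+b^{\beta/2}/T)\big)^{1/2},\quad r'=\frac{rb_1}{b_1+b_2}.
\]
Then $r\simeq\rho(T)$ and $r'\gtrsim A^{-2}\rho(T)$. Moreover,
\begin{equation}\label{gg}
g(b_1+b_2,r)\simeq g(b,r)\simeq H(T,r).
\end{equation}
The second relation holds by the choice of $r$. For the first, note that $b_1+b_2\simeq b\simeq r^2$ if $\beta<2$, that $|b-b_1-b_2|\lesssim T\lesssim b^2/r^2$ if $\beta=2$, and that $b_1+b_2=b$ if $\beta>2$.

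Let $f=R$ on $[s_n/2,s_n]$. Let $f$ fall to $R(1-A/T)$ over $[s_n,s_n+Rr']$, and then to $R/2$ over $[s_n+Rr',s_{n+1}/2]$. Each fall is an affine copy of one fixed smooth step function. On the first fall,
\[
|f'|\lesssim\frac A{Tr'}\lesssim\frac{A^3}{T\rho(T)}\lesssim\eta\,\omega,\qquad|f''|\lesssim\frac A{TRr'^2}\lesssim\frac{A^5}{\rho(T)^2}\lesssim1 .
\]
On the second fall, both derivatives are $O(1/s_{n+1})$. Extend $f$ by a constant to the left. Close the region with a smooth bounded part so large that $V(0)\ge2\lambda_D$. This horn has the stated properties.

Take $x=(s_n+Rr',0)$, $y=(x_1-Rr,0)$ and $t=TR^\alpha$. Then $f(y_1)=R$ and $\theta(x_1,y_1)\simeq t/A$. The integral of $\cI$ over $[s_n/2,y_1]$ is $O(\cL)$, as in \eqref{near}. The rest of the integral and $\cG$ are $O(s_n^{-3})$, whereas $e^{-\lambda T}=1/s_n$. Hence
\begin{equation}\label{small}
Q_0(t,x,y)\lesssim A^{-1}R^{-d}e^{-\lambda T}H(T,r).
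\end{equation}

Suppose that \eqref{sharp} holds uniformly. Let $z=(x_1-R\zeta,\tilde z)$ with $r'\le\zeta\le r'+\sqrt{b_1}$ and $|\tilde z|\le R/2$. Then $f(z_1)=R$ and $(t/A)(V(x_1)-V(z_1))\lesssim1$. The Gaussian part of $\cL$ gives
\[
p_D(t/A,x,z)\,p_D(t-t/A,z,y)\gtrsim R^{-2d}e^{-\lambda T}g(b_1,\zeta)\,g(b_2,r-\zeta).
\]
The function $\zeta\mapsto g(b_1,\zeta)g(b_2,r-\zeta)/g(b_1+b_2,r)$ is a normal density with mean $r'$ and variance at most $2b_1$. Integrating over $z$ and using \eqref{gg}, we get $p_D(t,x,y)\gtrsim R^{-d}e^{-\lambda T}H(T,r)$. Since $A\to\infty$, this contradicts \eqref{sharp} and \eqref{small}.
\end{proof}

\end{document}
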